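# Incentive Design in Every Equilibrium: The Exact Mean-Field Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A designer who sets incentives for many agents rarely chooses which equilibrium they play. We determine what she can guarantee in *every* Nash equilibrium of an $N$-player dynamic game as $N\to\infty$, when her instruments may respond to the population and side payments vanish. For every Lipschitz parameterized mean-field game, the limit is given by a topological formula. If the equilibrium graph has finitely many connected components, it is the minimum, over components of nonzero index, of the best objective value on the component. No monotonicity, contraction, uniqueness or regularization is assumed. For generic regularized games with monetary instruments, the formula holds without side payments, and rules that read only the empirical flow are asymptotically optimal. Finally, given one parameter with a unique regular equilibrium, a polynomial-time first-order method returns an approximately stationary design, together with a mechanism under which all $N$-player equilibria approach that design.

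## 1 Introduction

A road toll, an electricity tariff or an adoption subsidy acts on a large population whose members also react to one another. Such a population often has several equilibria. A policy that works well in one of them can fail in another.

Corecco, Yardim, Thoma, Shen and He [1] study incentive design through a parameterized mean-field game (PMFG). Let $\Gamma$ be the *equilibrium graph*, the set of pairs $(\theta,L)$ such that the population flow $L$ is an equilibrium under the instrument $\theta$. Their mean-field problem is

$$\textbf{Maximize } g(\theta,L)\ \textbf{ over }\ (\theta,L)\in\Gamma. \tag{MID}$$

They show that each point of $\Gamma$ gives an approximate $N$-player equilibrium with almost the same objective. This does not compare optimal values, and it does not control the other equilibria. We study the robust problem

$$\textbf{Maximize over } N\textbf{-player mechanisms }\quad \min_{\text{Nash equilibria}}\ \mathbb E\, g(\theta,\widehat L). \tag{RID}$$

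Here $\widehat L$ is the empirical flow. Like the neural mechanisms of [1], a mechanism may let the instrument depend on what the population does. The two goals of [1], approximation and optimization, then take the following form.

**Desideratum 1 (Approximation).** Express the large-population value of (RID) in terms of the mean-field game.

**Contribution 1: The exact limit.** Theorem 1 does this for every Lipschitz PMFG. When $\Gamma$ has finitely many connected components $C$, the limit is

$$V^*=\min_{C:\ \operatorname{ind}(C)\neq0}\ \max_{C}\, g .$$

The designer can choose any point within a component, and she can eliminate components of index zero. She cannot choose among the remaining components. In particular, if $\Gamma$ is connected, she can secure the value of (MID) in all equilibria. The upper bound produces exact equilibria, and it covers discontinuous, non-anonymous and $N$-dependent mechanisms.

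**Contribution 2: Monetary instruments alone.** The general construction uses a preliminary poll and vanishing side payments. Theorem 2 removes both for generic regularized games with tolls or subsidies. Its upper bound holds against every rule for setting them.

**Desideratum 2 (Optimization).** Compute a design whose guarantee holds in every equilibrium, without assuming that an equilibrium solver converges.

**Contribution 3: An algorithm.** Theorem 3 starts from one parameter with a unique regular equilibrium and follows a path of approximate equilibria to an approximately stationary design. It then turns that path into a mechanism. The path may cross bifurcations and end at an unstable equilibrium.

### 1.1 Related Works

**Stackelberg mean-field games.** Guo, Hu and Zhang [2] study the worst equilibrium when the leader fixes her action in advance, and show that the value can be discontinuous. Djete [3] proves convergence of values when the principal selects among approximate equilibria. The gradient guarantee of [1] assumes convergence of mirror descent and a spectral condition. Penalizing the equilibrium constraint, as our algorithm does, is standard; see [4] for mean-field games.

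**Implementation.** Feedback rules that remove unwanted equilibria appear in work on adoption externalities [5] and macroeconomic policy [6, 7]. Small fines are a classical tool [8], and bifurcations have been used to steer learning [9]. The estimate on individual influence in Theorem 2 follows the idea of [10].

**Index theory.** Our topological tools come from Hopf, O'Neill [11] and Browder [12], and our coordinates adapt those of Kohlberg and Mertens [13]. The closest game-theoretic results are [14, 15]. They move or cancel equilibria of a fixed finite game by adding strategies and perturbing payoffs. Here the components extend across the whole instrument set, and we use them to determine a design value. Making players solve a fixed-point equation is an old device [16], as is carrying a fixed point along a tube [17]. To our knowledge, the limit formula and the all-equilibria guarantee of Theorem 3 are new.

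| Work | Equilibrium evaluated | Finite-population statement |
|---|---|---|
| [1] | Reached by mirror descent | One approximate equilibrium |
| [2] | Worst, for a fixed action | Mean-field model |
| [3] | Best for the principal | Limit of values, approximate equilibria |
| **This paper** | **Worst, with feedback** | **Limit of values, exact equilibria** |

## 2 Robust Design for Large Populations: Lipschitz Case

**Notation.** The state and action sets $\mathcal S,\mathcal A$ are finite, rounds are $h=0,\dots,H-1$, and $n=H|\mathcal S||\mathcal A|$. Vectors in $\mathbb R^n$ are divided into blocks indexed by $(h,s)$. We write $\Pi\subset\mathbb R^n$ for the Markov policies, $\mathcal L=\Delta_{\mathcal S\times\mathcal A}^H$ for the flows, and $\mathcal H$ for entropy. Put $L_h(s)=\sum_aL_h(s,a)$ and $(L\odot\pi)_h(s,a)=L_h(s)\pi_h(a|s)$. Unmarked norms and projections are Euclidean.

**Definition 1 (PMFG, after [1]).** A PMFG consists of an initial law $\mu_0$, an instrument set $\Theta\subset\mathbb R^k$, kernels $P_{h,\theta}(\cdot|s,a,L_h)$, rewards $R_{h,\theta}(s,a,L_h)$, an entropy weight $\tau\ge0$, and an objective $g$ on $X=\Theta\times\mathcal L$.

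Fixing $x=(\theta,L)$ in the kernels and rewards gives the *frozen MDP*. Its payoff is
$$U(\pi;x)=\mathbb E\sum_h\big[R_{h,\theta}(s_h,a_h,L_h)+\tau\mathcal H(\pi_h(s_h))\big].$$
Let $\Lambda(\pi|\theta)$ be the unique flow $L$, built round by round, that $\pi$ generates in the MDP frozen at $x=(\theta,L)$. At this $x$, the exploitability is $\mathcal E(\pi|\theta)=\max U(\cdot;x)-U(\pi;x)$. The equilibrium graph is
$$\Gamma=\{(\theta,\Lambda(\pi|\theta)):\mathcal E(\pi|\theta)=0\}.$$

**Assumption 1 (Lipschitz data).** The set $\Theta$ is compact and convex, and $P,R,g$ are Lipschitz in $(\theta,L)$.

This assumption is in force throughout.

**Definition 2 (Mechanisms).** A mechanism has a finite message set, a rule $f$, and side payments. Each of $N$ players first sends a message. Initial states are then drawn independently from $\mu_0$. In round $h$ the players act, and move independently according to $P_{h,\theta}(\cdot|s_h^i,a_h^i,\widehat L_h)$.

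The *record* lists all messages, states and actions. The instrument is $\theta=f(\text{record})\in\Theta$, and the side payments are also functions of the record. The rule must be nonanticipative: the kernel $P_{h,\theta}$ is determined by the record through round $h$.

A player observes only her own past. She receives her rewards $R_{h,\theta}(s^i_h,a^i_h,\widehat L_h)$, her side payment, and $\tau$ times the entropy of each action distribution she uses. Messages carry no entropy bonus. The designer receives $G=\mathbb E\,g(\theta,\widehat L)$.

An *$\varepsilon$-mechanism* has side payments in $[-\varepsilon,\varepsilon]$ and satisfies $\mathbb E|\theta-\mathbb E\theta|\le\varepsilon$ under every strategy profile.

The definition includes polls, round-by-round feedback, and prices settled at the end. The last condition excludes lotteries over instruments, which would effectively enlarge $\Theta$. Unlike [1], we let players remember their own past, which ensures that exact equilibria exist. Set
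$$V_N(\varepsilon)=\sup_{\varepsilon\text{-mechanisms}}\ \min_{\text{Nash equilibria}}G .$$

### 2.1 The Index of a Set of Equilibria

For $q\in\mathbb R^{\mathcal A}$, let $v(q)=\max_{u\in\Delta_{\mathcal A}}\{\langle q,u\rangle+\tau\mathcal H(u)\}$, and call the maximizers *greedy* for $q$. Let $Q(x)\in\mathbb R^n$ be the optimal regularized Q-function of the frozen MDP. Define $p:\mathbb R^n\to\Pi$ blockwise by
$$p(\zeta)=\arg\max_{u\in\Delta_{\mathcal A}}\big\{\langle\zeta,u\rangle+\tau\mathcal H(u)-\tfrac12|u|^2\big\}.$$
This map is nonexpansive, and $\pi=p(\zeta)$ exactly when $\pi$ is greedy for $\zeta-\pi$. For $w=(\theta,\zeta)$, put
$$x(w)=\big(\theta,\Lambda(p(\zeta)|\theta)\big),\qquad F(w)=\zeta-p(\zeta)-Q(x(w)).$$
Since $F(w)-\zeta$ is bounded, $Z=F^{-1}(0)$ is compact. Moreover, $x(Z)=\Gamma$ (Lemma 1).

Let $C\subset\Gamma$ be *clopen*, that is, both closed and open in $\Gamma$. Define $\operatorname{ind}(C)$ as the Brouwer degree of $F(\theta,\cdot)$ at its zeros lying over $C$. By homotopy invariance, this does not depend on $\theta$. The index is additive, and $\operatorname{ind}(\Gamma)=1$. For regular smooth games, it counts the equilibria in $C$ at a given $\theta$ with signs $\operatorname{sign}\det\partial_\zeta F$. Define
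$$V^*=\inf\Big\{\max_C g:\ C\subset\Gamma\text{ clopen},\ \operatorname{ind}(C)\ne0\Big\}.$$
By additivity, this is the formula of the introduction when there are finitely many components.

### 2.2 The Limit Theorem

**Theorem 1.** For every PMFG satisfying Assumption 1, with any $\tau\ge0$:

1. For every $\varepsilon>0$, $\liminf_{N\to\infty}V_N(\varepsilon)\ge V^*$. Anonymous Lipschitz mechanisms that do not depend on $N$ suffice.
2. For every $\gamma>0$, there are $\varepsilon_0>0$ and $N_0$ such that $V_N(\varepsilon)\le V^*+\gamma$ whenever $\varepsilon\le\varepsilon_0$ and $N\ge N_0$.

**Proof sketch.** For part 1, a small change of $F$ and a feedback equation for $\theta$ let us move solutions within a component. Hopf's theorem cancels them or gathers them near the best point. A poll with small stakes makes the players solve the modified equations. For part 2, we deform the $N$-player game into the mean-field game with a constant instrument. All equilibria stay near $\Gamma$ during the deformation, so a nonzero index persists. Appendices B and C give the proofs.

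**Corollary 1.** We have
$$\sup_\theta\min_{L:(\theta,L)\in\Gamma}g\ \le\ V^*\le\ \max_\Gamma g,$$
with equality on the right if $\Gamma$ is connected. If some $\theta_0$ has a unique equilibrium flow $L^0$, then $V^*$ is the maximum of $g$ on the component containing $(\theta_0,L^0)$.

**Proof.** A clopen set of nonzero index contains an equilibrium for every $\theta$, and $\Gamma$ is such a set. This gives the first statement. In the second case, a clopen set has index $1$ if it contains $(\theta_0,L^0)$ and index $0$ otherwise. In a compact metric space, the clopen sets containing a point intersect in its component. Compactness finishes the proof. ∎

**Example.** Take one round, one state, two actions and $\tau=0$. Let $m$ be the share choosing action $1$. That action pays $\theta+m-\frac12$, and action $0$ pays nothing. Let $\Theta=[-B,B]$ and $g=4m(1-m)$.

For every $B$, (MID) has value $1$, while no constant instrument guarantees more than $0$. For $B<\frac12$, the components are $m=0$, $m=\frac12-\theta$ and $m=1$. Their indices are $1,-1,1$, so $V^*=0$. For $B\ge\frac12$ they join, and $V^*=1$. Thus either inequality in Corollary 1 can be strict.

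## 3 Beyond Polls: Design with Monetary Instruments Alone

When the instruments are prices, the population's behavior reveals the information that the poll was used to collect.

**Assumption 2 (Monetary instruments).** We have $\tau>0$, and $\Theta$ is a polytope with nonempty interior in $\mathbb R^k$, $k\ge1$. The kernels do not depend on $\theta$, and
$$R_{h,\theta}(s,a,L_h)=r_h(s,a,L_h)+\xi_h(s,a)+\langle\theta,\phi_h(s,a)\rangle .$$
The functions $P,r$ are smooth in $L$, and $g$ is concave in $\theta$. No instrument is redundant: in every frozen MDP and for every nonzero $\theta\in\mathbb R^k$, the expected payment $\mathbb E\sum_h\langle\theta,\phi_h(s_h,a_h)\rangle$ is not the same for all policies.

Let $V_N^{\rm pay}$ be the value of (RID) over all mechanisms with zero side payments. The rule is now an arbitrary function of the record, with no bound on $\mathbb E|\theta-\mathbb E\theta|$.

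**Theorem 2.** Under Assumption 2, $\limsup_NV_N^{\rm pay}\le V^*$ for every $\xi\in\mathbb R^n$. For almost every $\xi$,
$$\lim_{N\to\infty}V_N^{\rm pay}=V^*.$$
For these $\xi$ and each $c<V^*$, there is a continuous $f:\mathcal L\to\Theta$ such that the rule $\theta=f(\widehat L)$, without messages, gives $G>c$ in every Nash equilibrium for all large $N$.

**Proof sketch.** Generically, $\Gamma$ is a $k$-dimensional manifold embedded in $\mathcal L$, and Hopf's theorem applies on it directly. For the upper bound, regularization makes every action occur with probability bounded below. The average player then has negligible influence on $\theta$. See Appendix D.

**Remark 1.** Every sufficiently close uniform approximation of $f$ has the same guarantee. A neural network followed by projection onto $\Theta$ therefore suffices.

**Remark 2.** Discontinuous rules can be misleading in the continuum model. In the example, take small $\tau>0$ and small $B>0$. Each flow is an equilibrium for at most one $\theta$, so a discontinuous rule can leave $m=\frac12$ as the only mean-field equilibrium. Yet $\Gamma$ still has three components of nonzero index, and Theorem 2 shows that no rule achieves this with many finite players.

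## 4 Computing a Design and Its Mechanism

Let $K_P$ be the $\ell_1$ Lipschitz constant of the kernels in $L$. Let $K\ge2$ bound $n$, $k$, $\tau$, $\operatorname{diam}\Theta$, the sup norms and Lipschitz constants of the data, and $(1+K_P)^H$. The last factor is the usual amplification in mean-field approximation [18], and it equals $1$ for population-independent dynamics. We write $a\lesssim b$ for $a\le K^{O(1)}b$.

**Assumption 3 (Smooth data and a status quo).** We have $\tau\ge1/K$ and $g\in[0,1]$, and $P,R,g$ have $K$-Lipschitz derivatives. A zero $w_0=(\theta_0,\zeta_0)$ of $F$ is given, and for some $\kappa\in(0,1]$,
$$|F(\theta_0,\zeta)|\ge\kappa|\zeta-\zeta_0|\quad\text{for all }\zeta .$$

Such a $\kappa$ exists whenever the equilibrium at $\theta_0$ is unique and $\partial_\zeta F$ is invertible there. Nothing is assumed about equilibria at other parameters.

**Algorithm 1 (Design by continuation).** The input is an accuracy $\delta\in(0,1]$.

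1. Put $J(w)=g(x(w))-|F(w)|^2/\delta^2$ on $\Theta\times[-b,b]^n$, where $b=\sup|Q|_\infty+3$.
2. Run projected gradient ascent on $J$ from $w_0$ with step $\eta=\delta^2/K^{O(1)}$. Stop when $|w_{t+1}-w_t|\le\eta\delta$, and set $\widehat w=(\widehat\theta,\widehat\zeta)=w_{t+1}$.
3. Parameterize the polygon through the iterates at constant speed as $(\theta^z,\zeta^z)$, $z\in[0,1]$.
4. Let $\chi$ equal $1$ on $[0,3\delta]$, vanish on $[4\delta,\infty)$, and be linear in between. With $\nu=\zeta-\zeta^z$, define
$$T(z,\zeta)=\operatorname{Proj}_{[0,1]}(z+2\delta-|\nu|),\qquad e(z,\zeta)=\chi(|\nu|)\big[F(\theta^z,\zeta)-F(\theta_0,\zeta_0+\nu)\big].$$
5. Return $\widehat w$ and the explicit mechanism of Lemma 5 for $\vartheta(z)=\theta^z$, $T$ and $e$.

Near the path, the side payments make the equilibrium equation a translated copy of the status quo. The poll advances along the path when the population is close to it, and retreats otherwise.

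**Theorem 3.** Under Assumption 3, Algorithm 1 stops after at most $K^{O(1)}\delta^{-4}$ gradient steps, and:

1. We have $|F(\widehat w)|\le\delta$ and $g(x(\widehat w))\ge g(x(w_0))$. For some $\lambda\in\mathbb R^n$, with $\mathcal N_\Theta$ the normal cone,
$$\operatorname{dist}\Big(\nabla(g\circ x)(\widehat w)-DF(\widehat w)^{\top}\lambda,\ \mathcal N_\Theta(\widehat\theta)\times\{0\}\Big)\le2\delta .$$
2. The mechanism has $n+2$ messages and side payments of size $\lesssim\delta$. For every $N$, every Nash equilibrium satisfies
$$\mathbb E\big|(\theta,\widehat L)-x(\widehat w)\big|\le\big(K/(\kappa\delta)\big)^{O(1)}N^{-1/4}.$$

Each gradient step differentiates one forward pass for $\Lambda$ and one backward pass for $Q$. There is no inner equilibrium computation. The proof is in Appendix E.

## 5 Conclusion

In large populations, what a designer can guarantee is determined by the connected pieces of the equilibrium graph and their indices. Feedback resolves multiplicity within a component, but it cannot remove a clopen set of nonzero index.

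The results have limits. Players do not observe the instrument or the aggregates during play. The side payments of Theorems 1 and 3 require observed states. Theorems 1 and 2 give no rate, and Theorem 3 gives stationarity rather than global optimality. The discontinuous auction dynamics of [1] are not covered.

## A Preliminary Lemmas

**Strategies.** We represent a strategy by its realization plan, which assigns to each private history the product of the player's own choice probabilities. These plans form a polytope $\Sigma$, and the law of the record is linear in each plan. The entropy bonus is a nonnegative combination of perspectives of $\mathcal H$. Hence the payoff $J^i$ is continuous, and concave in player $i$'s plan. Nash equilibria exist by Kakutani's theorem.

The definitions of $U,\Lambda,\mathcal E$ extend to $\Sigma$, and $U(\cdot;x)$ is concave. For a profile $\boldsymbol\sigma$, write $\bar\sigma=\frac1N\sum_i\sigma^i$.

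**Prescribing a Q-function.** For $q\in\mathbb R^n$ and $x=(\theta,L)$, define
$$\beta[q,x]_h(s,a)=q_h(s,a)-R_{h,\theta}(s,a,L_h)-\sum_{s'}P_{h,\theta}(s'|s,a,L_h)\,v(q_{h+1}(s')),$$
omitting the sum when $h=H-1$. The Bellman equation reads $\beta[Q(x),x]=0$. Since $v$ is nonexpansive in the sup norm,
$$|\beta[q,x]|_\infty\le2|q-Q(x)|_\infty. \tag{1}$$

Add $\beta[q,x]$ to the rewards of the frozen MDP, and put $\operatorname{gap}(q,u)=v(q)-\langle q,u\rangle-\tau\mathcal H(u)\ge0$. Suppose $\sigma$ generates the flow $L'=L'\odot\pi'$ in this MDP. Telescoping and Jensen's inequality give
$$\text{regret of }\sigma=\mathbb E\sum_h\operatorname{gap}\big(q_h(s_h),\sigma(\cdot|\text{past})\big)\ge\sum_{h,s}L'_h(s)\operatorname{gap}\big(q_h(s),\pi'_h(s)\big). \tag{2}$$
The Markov policy $\pi'$ generates the same flow, and its regret equals the right side.

**Lemma 1.** (a) The map $x:Z\to\Gamma$ is onto and has connected fibers. It is a homeomorphism if $\tau>0$.

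(b) For each neighborhood of $\Gamma$ there is $\eta>0$, independent of the message set, such that $\mathcal E(\sigma|\theta)\le\eta$ places $(\theta,\Lambda(\sigma|\theta))$ in that neighborhood.

**Proof.** The equation $F(w)=0$ says that $p(\zeta)$ is greedy for $Q(x(w))$ and that $\zeta=p(\zeta)+Q(x(w))$. By (2), a policy is an equilibrium exactly when it is greedy at every state it reaches. Hence $x(Z)\subset\Gamma$, and the fiber over $(\theta,L)\in\Gamma$ is
$$\{(\theta,\pi+Q(\theta,L)):\ \pi\text{ greedy for }Q(\theta,L),\ L\odot\pi=L\}.$$
This set is nonempty and convex. It is a single point if $\tau>0$.

For (b), use (2) to replace $\sigma$ by a Markov policy with the same flow and no larger exploitability. Then use continuity of $\mathcal E$ and $\Lambda$ on the compact set $\Pi\times\Theta$. ∎

The next lemma is a standard coupling, stated for asymmetric profiles and arbitrary rules.

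**Lemma 2 (Coupling).** Fix a mechanism, a profile $\boldsymbol\sigma$ and $\bar\theta\in\Theta$. Put $L=\Lambda(\bar\sigma|\bar\theta)$ and $x=(\bar\theta,L)$. Let play follow a profile $\boldsymbol\sigma'$ that differs from $\boldsymbol\sigma$ in at most one player, and put $\rho=\mathbb E|\theta-\bar\theta|+N^{-1/2}$.

The trajectories $\omega^i$, including messages, can be coupled with independent trajectories $\tilde\omega^i$ of the strategies $\sigma'^i$ in the MDP frozen at $x$, so that
$$\max_i\mathbb P(\omega^i\ne\tilde\omega^i)+\mathbb E|\widehat L-L|\lesssim\rho .$$
If the kernels do not depend on $\theta$, this holds with $N^{-1/2}$ in place of $\rho$. In either case, player $i$'s payoff before side payments differs from $U(\sigma'^i;x)$ by $\lesssim\rho$.

**Proof.** Use the same messages and initial states. Use the same action whenever a player's two histories agree. Couple her two transitions maximally, conditionally independently across players. The $\tilde\omega^i$ are then independent and have the stated laws.

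Let $\alpha_h$ be the largest probability, over players, of a disagreement by round $h$. By linearity, the expected empirical distribution of the $\tilde\omega^i$ in round $h$ is within $2/N$ of $L_h$ in $\ell_1$. Therefore
$$\mathbb E|\widehat L_h-L_h|_1\le2\alpha_h+\sqrt{|\mathcal S||\mathcal A|/N}+2/N,$$
$$\alpha_{h+1}\le\alpha_h+\tfrac12K_P\,\mathbb E|\widehat L_h-L_h|_1+K^{O(1)}\mathbb E|\theta-\bar\theta| .$$
The last term is absent if the kernels do not depend on $\theta$. Induction from $\alpha_0=0$ gives the estimate. The payoff claim follows because rewards are bounded and Lipschitz, and the entropy bonus is a bounded function of $\omega^i$. ∎

**The fixed-point index.** We use the index of upper semicontinuous maps with nonempty compact convex values, on a polytope or on $\mathbb R^n$ [19, 20]. It is defined on each relatively open set whose fixed points form a compact set. It has the following properties.

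- It is additive, and a nonzero index implies a fixed point.
- It is constant along a homotopy whose total fixed-point set is compact. The domains may vary as sections of an open set.
- For continuous functions, $\varphi\circ\psi$ and $\psi\circ\varphi$ have equal indices at corresponding sets of fixed points (commutativity).
- On $\mathbb R^n$, the index of $\varphi$ is the degree of $\mathrm{id}-\varphi$.

An open set $W\subset X$ *isolates* $C$ if $W\cap\Gamma=C$ and $\partial W\cap\Gamma=\emptyset$. For $\eta>0$, let $\Phi_\eta(x)$ be the blockwise softmax of $Q(x)/(\tau+\eta)$. By (2), its regret in the frozen MDP is at most $\eta H\log|\mathcal A|$.

**Lemma 3.** Let $W$ isolate $C$, and fix $\theta$. For small $\eta>0$, the map $\pi\mapsto\Phi_\eta(\theta,\Lambda(\pi|\theta))$ has index $\operatorname{ind}(C)$ on $\{\pi:(\theta,\Lambda(\pi|\theta))\in W\}$.

**Proof.** Write $Q_\pi=Q(\theta,\Lambda(\pi|\theta))$. For $t,\eta\ge0$, not both zero, define blockwise
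$$M_{t,\eta}(\pi)=\arg\max_u\big\{\langle Q_\pi,u\rangle+(\tau+\eta)\mathcal H(u)-\tfrac t2|u-\pi|^2\big\}.$$
This is jointly continuous. At a fixed point the quadratic term has zero gradient, so $\pi$ maximizes the first two terms. Its exploitability is then at most $\eta H\log|\mathcal A|$. By Lemma 1(b), no fixed point lies over $\partial W$ when $\eta$ is small. Hence $M_{0,\eta}$, $M_{1,\eta}$ and $M_{1,0}$ have the same index.

The first of these is the map in the statement. The last is $p\circ\psi$, where $\psi(\pi)=\pi+Q_\pi$. Since $\psi\circ p=\mathrm{id}-F(\theta,\cdot)$, commutativity completes the proof. ∎

**Lemma 4 (Hopf's construction).** Let $\Omega$ be a connected oriented smooth $d$-manifold without boundary, $d\ge1$. Let $\Psi:\Omega\to\mathbb R^d$ be continuous with compact zero set, and let $w\in\Omega$. One can change $\Psi$ on a compact set, keeping it continuous, so that it has no zero other than $w$. If $\Psi$ has degree zero, one can remove all zeros.

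**Proof.** Smoothing and Sard's theorem give a compactly supported change with finitely many zeros. Since $\Omega$ is connected, they lie inside an embedded closed ball with center $w$. On this ball, replace $\Psi(tu)$ by $t\Psi(u)$, for $|u|=1$ and $0\le t\le1$.

If the degree is zero, the boundary map is null-homotopic in $\mathbb R^d\setminus\{0\}$ by Hopf's theorem [21, Chapter 5]. For $d=1$, its two values have the same sign. In both cases it extends over the ball without zeros. ∎

## B Proof of Theorem 1, part 1 (Achievability)

### Step 1: A poll that solves equations

**Lemma 5.** Let $D\subset\mathbb R^j$ be compact and convex. Let $\vartheta:D\to\Theta$, $T:D\times\mathbb R^n\to D$ and $e:D\times\mathbb R^n\to\mathbb R^n$ be Lipschitz, with $|e|_\infty\le\delta$ for some $\delta>0$.

There is an anonymous Lipschitz mechanism, independent of $N$, with $j+n+1$ messages and side payments of size at most $(2H+1)\delta$. Under every profile, $\mathbb E|\theta-\mathbb E\theta|\le c_0N^{-1/2}$. For every Nash equilibrium there is $(z,\zeta)$ such that, with $w=(\vartheta(z),\zeta)$,
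$$|T(z,\zeta)-z|+|F(w)-e(z,\zeta)|+\mathbb E\big|(\theta,\widehat L)-x(w)\big|\le c_0N^{-1/4}. \tag{3}$$
The constant $c_0$ is polynomial in $K$, $j$, $\delta$, $1/\delta$, $\operatorname{diam}D$ and the three Lipschitz constants.

**Proof.** All implicit constants below have this polynomial form.

*Construction.* Translate so that $0\in D$. Let $\mathcal B=[-b,b]^n$ with $b=\sup|Q|_\infty+\delta+2$. The message set $Y$ is the vertex set of a simplex of polynomial diameter containing $D\times\mathcal B$. Given $\bar y\in\operatorname{conv}Y$ and $L\in\mathcal L$, define
$$(z,\zeta)=\operatorname{Proj}_{D\times\mathcal B}(\bar y),\qquad \pi=p(\zeta),\qquad x=(\vartheta(z),L),$$
$$q=Q(x)+e(z,\zeta),\qquad \Delta=L\odot\pi-L,\qquad y^+=\big(T(z,\zeta),\ \pi+q-\Delta\big).$$
Note that $y^+\in D\times\mathcal B$.

The mechanism evaluates these at the average message and the empirical flow. It sets $\theta=\vartheta(z)$, which depends only on messages. It pays player $i$
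$$\sum_h\beta[q,x]_h(s_h^i,a_h^i)+\delta'\langle y^i,y^+-\bar y\rangle,\qquad\delta'=\delta/(\operatorname{diam}Y)^2.$$
By (1), this has size at most $(2H+1)\delta$. Messages are independent, so their average, and hence $\theta$, fluctuates by $O(N^{-1/2})$.

*Passing to the frozen problem.* Fix an equilibrium. From now on, let $\bar y$ be the expected average message, let $L=\Lambda(\bar\sigma|\vartheta(z))$, and evaluate all the quantities above at this pair.

By Lemma 2, the payoff of any unilateral deviation is within $O(N^{-1/2})$ of its payoff with these quantities frozen. Thus each $\sigma^i$ has regret at most $\eta=O(N^{-1/2})$ in the frozen problem. By concavity, so does $\bar\sigma$. This regret is the sum of a message regret and a play regret, and both are nonnegative.

*Messages.* Some mixture of messages has mean $y^+$. The message regret is therefore at least $\delta'|y^+-\bar y|^2$. Projection is nonexpansive, so
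$$|y^+-(z,\zeta)|\le\gamma:=\sqrt{\eta/\delta'} .$$
With $q'=\zeta-\pi$, this gives
$$|T(z,\zeta)-z|\le\gamma,\qquad|q'-q+\Delta|\le\gamma. \tag{4}$$

*Play.* Write $L=L\odot\pi'$. Since $\pi$ is greedy for $q'$, in each block
$$\operatorname{gap}(q,\pi')\ge\langle q,\pi-\pi'\rangle+\tau\mathcal H(\pi)-\tau\mathcal H(\pi')\ge\langle q-q',\pi-\pi'\rangle .$$
Multiply by $L_h(s)$, sum, and use (2). This yields $\langle q-q',\Delta\rangle\le\eta$. Together with (4), it gives $|\Delta|^2\le\eta+\gamma|\Delta|$. Hence $|\Delta|$ and $|q'-q|$ are $O(N^{-1/4})$.

Finally, let $L^\pi=\Lambda(\pi|\vartheta(z))$. Then $|L_0-L_0^\pi|_1=|\Delta_0|_1$, and
$$|L_{h+1}-L^\pi_{h+1}|_1\le(1+K_P)|L_h-L_h^\pi|_1+|\Delta_{h+1}|_1.$$
So $|x-x(w)|=O(N^{-1/4})$. Since
$$F(w)-e(z,\zeta)=q'-q+Q(x)-Q(x(w)),$$
the Lipschitz continuity of $Q$ and Lemma 2 give (3). ∎

### Step 2: Equations whose solutions are all good

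Fix $c<V^*$ and $\delta>0$. Work in the affine hull of $\Theta$, and choose an interior point $\theta_0$. Define
$$\Psi_0(\theta,\zeta)=(\theta-\theta_0,\ F(\theta,\zeta)).$$

The components of $\{w\in\Theta\times\mathbb R^n:|F(w)|_\infty<\delta\}$ are relatively open. Finitely many of them meet the compact set $Z$. Let $O$ be one of these, and let $O^\circ$ be its part over the interior of $\Theta$. Each point of $O$ has a neighborhood meeting $O^\circ$ in a nonempty convex set. Hence $O^\circ$ is connected and dense in $O$.

The set $Z\cap O$ is clopen in $Z$. By Lemma 1(a), it is a union of fibers, so $C=x(Z\cap O)$ is clopen in $\Gamma$. The homotopy
$$\big(\theta-\theta_0,\ F(\theta_0+t(\theta-\theta_0),\zeta)\big),\qquad t\in[0,1],$$
has a fixed zero set. The product formula for the degree therefore shows that $\Psi_0$ has degree $\operatorname{ind}(C)$ on $O^\circ$.

Apply Lemma 4 on each $O^\circ$.

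- If $\operatorname{ind}(C)=0$, remove all zeros.
- Otherwise $\max_Cg\ge V^*>c$. Choose $w\in O^\circ$ with $g(x(w))>c$, and remove all zeros other than $w$.

Then, on $O^\circ$, clip the last $n$ coordinates of the new map to $[-\delta,\delta]$. This creates no zeros, and it does not affect the map where it still equals $\Psi_0$.

We obtain a continuous map $(\Psi^1,\Psi^2)$ on $\Theta\times\mathbb R^n$. It equals $\Psi_0$ outside a compact subset of the union of the sets $O^\circ$, and all its zeros satisfy $g\circ x>c$. Put
$$T=\operatorname{Proj}_\Theta(\theta-\Psi^1),\qquad e=F-\Psi^2 .$$
Then $|e|_\infty\le2\delta$. For $\theta\in\partial\Theta$ we have $T=\theta_0\ne\theta$. For interior $\theta$, the equation $T=\theta$ forces $\Psi^1=0$. Thus the residual $|T-\theta|+|F-e|$ is positive on the closed set $\{g\circ x\le c\}$. It tends to infinity with $|\zeta|$, so it has a positive lower bound on that set.

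### Step 3: Conclusion

Approximate $T$ and $e$ uniformly by Lipschitz maps with values in $\Theta$ and $[-2\delta,2\delta]^n$. This is possible because both are constant outside a compact set. A close enough approximation keeps the residual bounded away from zero on $\{g\circ x\le c\}$.

Apply Lemma 5 with $D=\Theta$ and $\vartheta=\mathrm{id}$. For large $N$, (3) forces $g(x(w))>c$ at every equilibrium, so $G\ge c-O(N^{-1/4})$. If $2(2H+1)\delta\le\varepsilon$, the mechanism is an $\varepsilon$-mechanism for large $N$. Let $c\uparrow V^*$. ∎

## C Proof of Theorem 1, part 2 (Converse)

Choose a clopen $C$ with nonzero index and $\max_Cg<V^*+\gamma/2$. Choose $W$ isolating $C$, with $g<V^*+\gamma/2$ on $W$. By Lemma 1(b), there is $\eta_W>0$ such that $\mathcal E(\sigma|\theta)\le\eta_W$ implies $(\theta,\Lambda(\sigma|\theta))\notin\partial W$.

Fix an $\varepsilon$-mechanism and $\theta_0\in\Theta$. For a profile $\boldsymbol\sigma$, let $\bar\theta=\mathbb E\theta$. For $r\in[0,1]$, put
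$$\theta_r=r\bar\theta+(1-r)\theta_0,\qquad x_r(\boldsymbol\sigma)=(\theta_r,\Lambda(\bar\sigma|\theta_r)).$$
Define a correspondence on $\Sigma^N$ by
$$\mathcal R_{t,r}(\boldsymbol\sigma)=\prod_i\arg\max_{\sigma'\in\Sigma}\big\{tJ^i(\sigma',\boldsymbol\sigma^{-i})+(1-t)U(\sigma';x_r(\boldsymbol\sigma))\big\}.$$
It is jointly upper semicontinuous, with nonempty compact convex values. The fixed points of $\mathcal R_{1,1}$ are the Nash equilibria. We follow the index on $\{\boldsymbol\sigma:x_r(\boldsymbol\sigma)\in W\}$ through three homotopies.

### Step 1: Removing individual influence

Keep $r=1$ and let $t$ decrease from $1$ to $0$. Consider a deviation by one player, with expectation $\mathbb E'$. The midpoint of her two realization plans produces the average of the two laws. If $\theta''$ is the mean instrument under that midpoint, the definition of an $\varepsilon$-mechanism gives
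$$\mathbb E'|\theta-\bar\theta|\le\mathbb E'|\theta-\theta''|+\mathbb E|\theta-\theta''|\le2\varepsilon .$$
Lemma 2 now shows that, uniformly over mechanisms, profiles and deviations,
$$|J^i(\sigma',\boldsymbol\sigma^{-i})-U(\sigma';x_1(\boldsymbol\sigma))|\lesssim\varepsilon+N^{-1/2}.$$
At a fixed point of $\mathcal R_{t,1}$, each $\sigma^i$ is therefore nearly optimal for $U$. By concavity,
$$\mathcal E(\bar\sigma|\bar\theta)\lesssim\varepsilon+N^{-1/2}. \tag{5}$$
For small $\varepsilon$ and large $N$, this is below $\eta_W$. No fixed point lies over $\partial W$, so the index is constant.

### Step 2: Freezing the instrument

Keep $t=0$ and let $r$ decrease to $0$. At a fixed point, every $\sigma^i$ maximizes $U(\cdot;x_r(\boldsymbol\sigma))$, and so does $\bar\sigma$. Hence $x_r(\boldsymbol\sigma)\in\Gamma$, and the index is again constant.

### Step 3: Computing the index

Let $\iota:\Pi\to\Sigma^N$ have all players send one fixed message and follow the given policy. Join $\mathcal R_{0,0}$ to $\iota\circ\Phi_\eta\circ x_0$ by convex combinations. By concavity, at each fixed point along this homotopy,
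$$\mathcal E(\bar\sigma|\theta_0)\le\eta H\log|\mathcal A|.$$
For small $\eta$, the index is therefore preserved. By commutativity, it equals the index of $\Phi_\eta\circ x_0\circ\iota$. By Lemma 3, this is $\operatorname{ind}(C)\ne0$.

The mechanism thus has an exact Nash equilibrium with $x_1(\boldsymbol\sigma)\in W$. By Lemma 2, its objective is at most
$$V^*+\gamma/2+K^{O(1)}(\varepsilon+N^{-1/2}).$$
No threshold in the argument depends on the mechanism. ∎

## D Proof of Theorem 2

### D.1 The upper bound

We repeat Appendix C with a different proof of (5). Constants may depend on the game, but not on $N$ or the rule.

Let $\boldsymbol\sigma$ be a fixed point of $\mathcal R_{t,1}$ with $t>0$, and put $x=x_1(\boldsymbol\sigma)$. Player $i$ solves a decision problem with perfect recall, in which nature secretly selects the true game with probability $t$ and the frozen MDP otherwise.

At every private history of positive probability, her action distribution is a softmax, at temperature $\tau$, of optimal continuation values. Counting her total reward at the end of play, these values lie in an interval of length $H(2\sup|R|+\tau\log|\mathcal A|)$. So every action has probability at least some constant $c_1>0$.

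Let $\sigma'^i$ keep her message distribution and then follow the optimal policy of the frozen MDP. The law of the record under this deviation has a density $\ell_i(\omega^i)\le c_1^{-H}$ with respect to its law under $\boldsymbol\sigma$. The density is the product of her action-probability ratios, and we set it to zero on trajectories of probability zero.

Write $\phi(\omega)=\sum_h\phi_h(s_h,a_h)$ and $\psi_i=(\ell_i-1)\phi$. Lemma 2, with kernels independent of $\theta$, gives
$$J^i(\sigma'^i,\boldsymbol\sigma^{-i})-J^i(\boldsymbol\sigma)=\max U(\cdot;x)-U(\sigma^i;x)+\mathbb E\langle\theta-\bar\theta,\psi_i(\omega^i)\rangle+O(N^{-1/2}).$$

The functions $\psi_i$ are uniformly bounded. By the coupling with independent trajectories, $\frac1N\sum_i\psi_i(\omega^i)$ is within $O(N^{-1/2})$ of a constant in $L^1$. Since $\theta-\bar\theta$ is bounded and has mean zero, the average over $i$ of the inner-product terms is $O(N^{-1/2})$.

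Averaging the players' optimality conditions and using concavity now gives $\mathcal E(\bar\sigma|\bar\theta)=O(N^{-1/2})$. Steps 2 and 3 are unchanged, so there is an equilibrium with $x\in W$. Concavity of $g$ in $\theta$ and Lemma 2 give $G\le g(x)+O(N^{-1/2})$. ∎

### D.2 The lower bound

**Step 1: The graph is a manifold.** For $\tau>0$, the maps $p$ and $v$ are smooth. Thus $F$ is smooth in $(\theta,\zeta,\xi)$ for all $\theta\in\mathbb R^k$. The Bellman recursion makes $\partial_\xi Q$ triangular with unit diagonal. By parametric transversality [21, Chapter 3], for almost every $\xi$, zero is a regular value of $F$ on $A\times\mathbb R^n$ for every affine hull $A$ of a face of $\Theta$. This includes $A=\mathbb R^k$. Fix such a $\xi$.

The zeros of $F$ in $\mathbb R^k\times\mathbb R^n$ form an oriented $k$-manifold whose projection to $\theta$ is transverse to every face. Near a point over the relative interior of a face, the coordinates of $\theta$ normal to that face can be included in a chart. In this chart, $Z$ is a convex set with nonempty interior.

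It follows that $Z$ has finitely many components. For each component $C$, the part $C^\circ$ over the interior of $\Theta$ is connected and dense in $C$. We identify $Z$ with $\Gamma$ by Lemma 1.

**Step 2: The flow determines the instrument.** Suppose $(\theta,L)$ and $(\theta',L)$ both lie in $\Gamma$. The flows attainable with the kernels frozen at $L$ form a polytope, and $L$ maximizes both regularized payoffs over it. A policy with full support generates $L$. So $L$ lies in the relative interior, where these payoffs are differentiable along the polytope.

Subtracting the two first-order conditions shows that the expected payment under $\theta-\theta'$ is constant on the polytope. Assumption 2 gives $\theta=\theta'$. Hence $(\theta,L)\mapsto L$ embeds $\Gamma$ in $\mathcal L$.

**Step 3: The rule.** Choose an interior regular value $\theta_0$ of the projection $\Gamma\to\Theta$. Up to one global sign, the local degrees of $\theta-\theta_0$ are the signs of $\det\partial_\zeta F$. Its degree on $C^\circ$ is therefore $\pm\operatorname{ind}(C)$.

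Apply Lemma 4 on each $C^\circ$, as in Appendix B. This gives a continuous $\Psi:\Gamma\to\mathbb R^k$ that equals $\theta-\theta_0$ over $\partial\Theta$ and vanishes only where $g>c$. For $(\theta,L)\in\Gamma$, set
$$f(L)=\operatorname{Proj}_\Theta\big(\theta-\Psi(\theta,L)\big).$$
By Step 2, this is well defined and continuous. Extend it to $\mathcal L$ by Tietze's theorem, and project onto $\Theta$.

Suppose $(\theta,L)\in\Gamma$ and $\theta=f(L)$. A boundary point $\theta$ would give $f(L)=\theta_0$, which is impossible. Hence $\theta$ is interior, $\Psi(\theta,L)=0$, and $g(\theta,L)>c$.

**Step 4: Finite populations.** Take any sequence of Nash equilibria under this rule with $N\to\infty$, and let $L^N$ be the mean-field flow of the average strategy. By Lemma 2, $\widehat L-L^N\to0$ in mean, uniformly over unilateral deviations. Uniform continuity gives the same for $\theta-f(L^N)$.

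As in (5), $\mathcal E(\bar\sigma|f(L^N))\to0$. By Lemma 1(b), every limit point $(f(L),L)$ lies in $\Gamma$, so it has $g>c$. Hence $G>c$ in all equilibria once $N$ is large.

For Remark 1, note that $|\theta-f(L)|$ has a positive lower bound on the compact set $\Gamma\cap\{g\le c\}$. This persists under small uniform changes of $f$. ∎

## E Proof of Theorem 3

**Step 1: Smoothness.** In each block, with $u=p(\zeta)$ and $d_a=u_a/(\tau+u_a)$, implicit differentiation gives
$$Dp=\operatorname{diag}(d)-\frac{dd^\top}{\sum_ad_a},\qquad\sum_ad_a\ge\frac1{1+\tau}.$$
So $Dp$ is Lipschitz with constant $\lesssim1$. The Hessian of $v$ is bounded by $1/\tau$.

The forward recursion for $\Lambda$ amplifies errors by at most $(1+K_P)^H$, and the Bellman recursion is nonexpansive. Differentiating these recursions shows that $F$ and $g\circ x$ have bounded Lipschitz derivatives, with constants $\lesssim1$. Also, $|F|\lesssim1$ on the algorithm's domain. We may therefore choose $\eta=\delta^2/K^{O(1)}\le1$ so that $\nabla J$ is $1/\eta$-Lipschitz there.

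**Step 2: The path.** Let $d_t=w_{t+1}-w_t$. The projection inequality gives $\langle\nabla J(w_t),d_t\rangle\ge|d_t|^2/\eta$. Thus, for $\alpha\in[0,1]$,
$$J(w_t+\alpha d_t)\ge J(w_t)+(\alpha-\alpha^2/2)|d_t|^2/\eta .$$
So $J\ge J(w_0)=g(x(w_0))\ge0$ on the whole polygon. This implies $|F|\le\delta$ and $g\circ x\ge g(x(w_0))$ there. In particular, the bounds on $\zeta$ are never active.

Since $J\le1$, we have $\sum_t|d_t|^2\le2\eta$. Every step except the last has length greater than $\eta\delta$. There are therefore at most $1+2/(\eta\delta^2)$ steps, and the polygon has length
$$\ell\le2/\delta+\eta\delta\le3/\delta .$$

At the last step, $\nabla J(w_t)-d_t/\eta$ lies in the normal cone at $\widehat w$. It is within $2|d_t|/\eta\le2\delta$ of $\nabla J(\widehat w)$. This proves part 1, with $\lambda=2F(\widehat w)/\delta^2$.

**Step 3: All equilibria are near the endpoint.** Let $K_F\lesssim1$ be the Lipschitz constant of $F$. Where $\chi\ne0$ we have $|\nu|\le4\delta$, so $|e|\le(1+8K_F)\delta$. The maps $\vartheta,T,e$ have Lipschitz constants polynomial in $K/\delta$.

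Lemma 5 gives the stated number of messages and size of payments. For each equilibrium, it also gives $(z,\zeta)$ satisfying (3) with right side $\rho=(K/\delta)^{O(1)}N^{-1/4}$.

We may assume $\rho(1+\ell K_F)<\kappa\delta$, since otherwise part 2 follows from the boundedness of $X$. In particular, $\rho<\delta$. By construction, with $\chi=\chi(|\nu|)$,
$$F(\theta^z,\zeta)-e(z,\zeta)=\chi F(\theta_0,\zeta_0+\nu)+(1-\chi)F(\theta^z,\zeta^z+\nu). \tag{6}$$

Suppose $|\nu|\ge3\delta$. Then $T\le\max(0,z-\delta)$, so $|T-z|\le\rho$ forces $z\le\rho$. Equation (6) now gives
$$|F(\theta_0,\zeta_0+\nu)|\le\rho+K_F\ell\rho<\kappa\delta,$$
which contradicts Assumption 3.

Hence $|\nu|<3\delta$ and $\chi=1$. By (6) and Assumption 3, $|\nu|\le\rho/\kappa<\delta$. It follows that $T\ge\min(1,z+\delta)$, so $1-z\le\rho$. Therefore
$$|(\theta^z,\zeta)-\widehat w|\le(\ell+1/\kappa)\rho .$$
The last term of (3) and the Lipschitz continuity of $x$ give part 2. ∎
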